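\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\mathbb L}}
\def\Ent{{\rm Ent}}
\def\Var{{\rm Var}}
\def\e{\varepsilon}

\begin{document}

\title[Lyapunov, hitting and hypercontractivity.]{Hitting times, Lyapunov conditions and hypercontractivity: symmetry, regularity and dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux and Guillin related the logarithmic Sobolev inequality to Lyapunov conditions and to exponential functionals of hitting times. Their converse statements require symmetry, and a bound on the curvature or on the gradient of the potential $V$. We prove that
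\begin{itemize}
\item without symmetry these conditions characterize hypercontractivity, and still characterize the logarithmic Sobolev inequality if the curvature is bounded below;
\item their gradient assumption is not sufficient, but $|\nabla V|\in\L^p(\mu)$ for some $p>d$ is, and this exponent is sharp ($d\ge2$);
\item for symmetric diffusions in dimension $d\le2$, one Lyapunov condition, weighted by the logarithm of the heat kernel, characterizes the logarithmic Sobolev inequality with no side assumption, and this fails for every $d\geq3$.
\end{itemize}
We also characterize hypercontractivity, in every dimension and with no side assumption, by hitting times of moving targets.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\R^d$ with the operator
$$L=\frac12\sum_{ij}(\sigma\sigma^*)_{ij}\,\partial^2_{ij}+\sum_ib_i\,\partial_i ,$$
where $b$ is smooth, $\sigma\in C_b^\infty$ and $\sigma\sigma^*$ is uniformly elliptic. The associated diffusion $X$ is assumed to be non explosive, with an invariant probability measure $\mu=e^{-V}dx$, which need not be symmetric. The semi-group $P_t$ then has a smooth positive density $p_t(x,y)$ with respect to $\mu$. We write $\|\cdot\|_p$ for the norm of $\L^p(\mu)$, $T_U$ for the hitting time of $U$, and $\mathcal E(f)=\frac12\int|\sigma^*\nabla f|^2d\mu$. The positive constants $c,C$ may change from line to line.

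A \emph{weight} is a continuous function $h\ge1$. We shall compare the following properties.
\begin{enumerate}
\item[$(HLh)$] There are a smooth $W\ge1$ and $\lambda,K>0$ such that $LW\le-\lambda\,h\,W+K$.
\item[$(HTh)$] There are a bounded open set $U$ and $\theta>0$ such that, for all $x$,
$$\E_x\exp\Big(\theta\int_0^{T_U}h(X_s)\,ds\Big)<+\infty .$$
\item[$(HLS4)$] The logarithmic Sobolev inequality $\Ent_\mu(f^2)\le C_{LS}\,\mathcal E(f)$ holds.
\item[$(HC)$] The semi-group is hypercontractive: $\|P_t\|_{2\to4}=1$ for some $t>0$.
\item[$(HM)$] There are $t,c,C>0$ such that, for every closed set $A\subset[0,t]\times\R^d$ with sections $A_s$,
$$\P_\mu\big(X_s\in A_s\text{ for all }s\le t\big)\le C\,\sup_{s\le t}\mu(A_s)^{1+c}.$$
\end{enumerate}
The last one is a tail bound for the hitting time of the moving target $A_s^c$. As in \cite{CG}, the first two are called $(HLS1)$, $(HLS2)$ when $h=1+|x|^2$, and $(HLS1')$, $(HLS2')$ when $h=1+V_+$. (The weights in \cite{CG} are $|x|^2$ and $V$, which makes no difference when they tend to infinity.)

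Following an idea of Liu \cite{Liu}, Cattiaux and Guillin \cite[Theorem 1.2]{CG} showed that $(HLS4)$ implies $(HLS1)$ and $(HLS2)$, and also $(HLS1')$ and $(HLS2')$ if $V\to+\infty$ and $\mu(e^{aV})<+\infty$ for some $a>0$. When $\mu$ is \underline{symmetric} they state two converses:
\begin{itemize}
\item[2)] $(HLS1)\Rightarrow(HLS4)$ if the curvature is bounded below (this comes from \cite{CGW});
\item[2')] $(HLS1')\Rightarrow(HLS4)$ if $V\to+\infty$, $\mu(e^{aV})<+\infty$ and $|\nabla V|$ is bounded away from $0$ at infinity.
\end{itemize}
We ask what these conditions mean without symmetry, which side assumptions are really needed, and whether some weight needs none.

Call a weight \emph{regularizing} if, for some $\tau,C>0$,
\begin{equation}\label{eqreg}
|P_\tau f(x)|\le e^{Ch(x)}\,\|f\|_2\qquad\text{for all $x$ and all bounded $f$.}
\end{equation}

\begin{theorem}\label{thmmain}
Symmetry is not assumed. Let $h$ be a weight.
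\begin{itemize}
\item[1)] $(HC)\Leftrightarrow(HM)$.
\item[2)] $(HTh)\Rightarrow(HLh)$, and the converse holds if $h\to+\infty$ at infinity.
\item[3)] If $h$ is regularizing, $(HLh)$ implies $(HC)$, and $P_t$ is Hilbert--Schmidt for large $t$.
\item[4)] If $\mu(e^{ah})<+\infty$ for some $a>0$, $(HC)$ implies $(HTh)$, for any non empty bounded open set $U$.
\end{itemize}
Thus $(HLh)\Leftrightarrow(HTh)\Leftrightarrow(HC)\Leftrightarrow(HM)$ for a regularizing weight with an exponential moment.
\end{theorem}

Recall that $(HC)$ implies exponential decay of the entropy, and is equivalent to $(HLS4)$ in the symmetric case. For the two weights of \cite{CG} we obtain the following result. Write $L=\Delta_g+Z$ with $g=2(\sigma\sigma^*)^{-1}$. The curvature is the tensor ${\rm Ric}_g-\nabla Z$.

\begin{theorem}\label{thmls}
Let $p>\max(d,2)$.
\begin{itemize}
\item[1)] Assume that, for some $C$,
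\begin{equation}\label{eqSp}
\int(|b|+|\nabla V|)^p\,e^{-CV_+}\,dx<+\infty .
\end{equation}
Then $V\to+\infty$ and $(HLS1')\Leftrightarrow(HLS2')\Rightarrow(HC)$. The three properties are equivalent if $\mu(e^{aV})<+\infty$ for some $a>0$.

If $\mu$ is symmetric, \eqref{eqSp} holds as soon as $|\nabla V|\in\L^p(\mu)$, and \eqref{eqSp} alone gives $(HLS1')\Leftrightarrow(HLS2')\Leftrightarrow(HLS4)$.
\item[2)] Assume that the curvature is bounded below. Then, whether $\mu$ is symmetric or not,
$$(HLS1)\Leftrightarrow(HLS2)\Leftrightarrow(HC)\Leftrightarrow(HLS4).$$
\item[3)] The equivalences in 2) hold with no curvature bound if $\mu$ is symmetric, $V\le C(1+|x|^2)$ and $\int|\nabla V|^pe^{-C|x|^2}dx<+\infty$ for some $C$.
\end{itemize}
\end{theorem}

The assumptions in 1) and 2) are sharp in the following sense.

\begin{theorem}\label{thmsharp}
Let $L=\Delta-\nabla V.\nabla$. Each of the following sets of properties is satisfied by a smooth $V$, tending to infinity, for which $(HLS4)$ fails.
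\begin{itemize}
\item[1)] $(d\ge2)$ $(HLS1')$, $|\nabla V(x)|\ge|x|$, and $\mu(e^{aV})<+\infty$ for all $a<1$.
\item[2)] $(d\ge2)$ $(HLS1')$ and $|\nabla V|\in\L^d(\mu)$.
\item[3)] $(d\ge1)$ $(HLS1)$ and ${\rm Hess}\,V(x)\ge-\kappa(|x|)$, where $\kappa\ge1$ is any prescribed unbounded non decreasing function.
\end{itemize}
\end{theorem}

By 1), statement 2') of \cite{CG}, as it appears in the arXiv version, is false for $d\ge2$. Its proof uses a local inequality on $\{V\le r\}$ from \cite[Section 3.1]{CGWW}, and omits a factor which depends on the second derivatives of $V$ on $\{V=r\}$.

There remains the third question. In the symmetric case the canonical regularizing weight is
$$h_t(x)=1+\ln p_t(x,x)=1+\ln\|p_{t/2}(x,\cdot)\|_2^2 .$$
Whether it characterizes $(HLS4)$ depends on the dimension. Let $0=\lambda_1\le\lambda_2\le\dots$ be the min-max eigenvalues of $-L$.

\begin{theorem}\label{thmdim}
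Assume that $\mu$ is symmetric.
\begin{itemize}
\item[1)] If $d\le2$, $(HLS4)$ implies $\lambda_k\ge c\ln k-C$. Consequently, with no other assumption,
$$(HLS4)\ \Leftrightarrow\ (HLh_t)\text{ for some }t>0\ \Leftrightarrow\ (HTh_t)\text{ for some }t>0 .$$
\item[2)] If $d\ge3$, for every sequence of positive integers $N_n$ there is a smooth $V$ such that $L=\Delta-\nabla V.\nabla$ satisfies $(HLS4)$ and $\lambda_{N_n}\le Cn^2$. If $N_n\ge e^{n^3}$, no $P_t$ is Hilbert--Schmidt, and no regularizing weight satisfies $(HLh)$ or $(HTh)$.
\end{itemize}
\end{theorem}

Let us situate these results. Conditions like $(HLh)$ go back to Donsker and Varadhan, see \cite{KM}. In the symmetric case, \cite{CGWW} derives logarithmic Sobolev inequalities from them under pointwise bounds on $\nabla V$ or ${\rm Hess}\,V$ on level sets, and \cite{BBGM} derives weighted kernel bounds from Lyapunov functions. Without symmetry, hypercontractivity is usually obtained from Wang's Harnack inequality and some dissipativity of the drift \cite{Wa16,Wa17,HKMR}. For reversible chains it was characterized by hitting times in \cite{HP}, and moving targets appear in \cite{SW} for mixing times. The relation between hypercontractivity and finiteness of the trace was studied by F.-Y.~Wang and by Milman, see \cite{Mi}; their eigenvalue bounds assume that the curvature is bounded below.

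Unlike \cite{CG}, we do not state our theorems for reflected or hypoelliptic diffusions (but see Remark \ref{remgen} and Example \ref{exkin}). We do not know whether Theorem \ref{thmdim}.1) has an analogue for non symmetric planar diffusions.

Theorem \ref{thmmain} is proved in Sections \ref{sechyp} and \ref{seclyap}. The other three theorems occupy Sections \ref{secls}, \ref{secex} and \ref{secdim}.

\section{Hyperboundedness and moving targets.}\label{sechyp}

We shall use the following classical facts.
\begin{itemize}
\item[(F1)] $(HLS4)\Rightarrow(HC)$ (Gross; see \cite[Proposition 3.3]{Wa16} without symmetry). In the symmetric case the converse holds, and a defective inequality $\Ent_\mu(f^2)\le C\mathcal E(f)+C\mu(f^2)$ gives $\|P_t\|_{2\to4}<+\infty$ for some $t$ \cite[Sections 5.1, 5.2]{BGL}.
\item[(F2)] If $\|P_t\|_{2\to4}=1$, then $\Ent_\mu(P_tf)\le\frac23\Ent_\mu(f)$ for $f\ge0$ \cite[Proposition 2.3]{Wa17}.
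\item[(F3)] $(HLS4)$ implies $\mu(e^{a|x|^2})<+\infty$ for some $a>0$ (Herbst). By Jensen's inequality it also implies
\begin{equation}\label{eqFK}
\mu(f^2)\,\ln\frac1{\mu(A)}\le C_{LS}\,\mathcal E(f)\qquad\text{if $f=0$ outside $A$.}
\end{equation}
\end{itemize}
The next lemma is known in substance (see \cite{Hi} for the spectral gap and \cite{Gl} for the last step). We prove it to make clear that only the positivity of $p_1$ is used.

\begin{lemma}\label{lemhyp}
If $\|P_t\|_{p\to q}<+\infty$ for some $t$ and some $1<p<q<+\infty$, then for each $r<+\infty$ we have $\|P_s\|_{2\to r}<+\infty$ for large $s$, and $(HC)$ holds.
\end{lemma}

\begin{proof}
By interpolation with $\L^1$, $P_t$ maps $\L^u$ into $\L^v$, where $1-\frac1v=\frac{1-1/q}{1-1/p}(1-\frac1u)$, for $1\le u\le p$. By interpolation with $\L^\infty$, it maps $\L^u$ into $\L^{uq/p}$ for $u\ge p$. Finitely many iterations give the first claim.

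Fix $s$ with $M=\|P_s\|_{2\to4}<+\infty$. The kernel $k(y,z)=\int p_1(x,y)p_1(x,z)\mu(dx)$ is positive, so we can choose $\e\in(0,1)$ with $2M^2\,(\mu\otimes\mu)(k<\e)^{1/2}\le\frac12$. Let $\mu(f)=0$, $\|f\|_2=1$ and $g=P_sf$. By the Cauchy--Schwarz inequality on $\{k<\e\}$,
$$\|g\|_2^2-\|P_1g\|_2^2=\frac12\iint(g(y)-g(z))^2k(y,z)\,\mu(dy)\mu(dz)\ge\e\Big(\|g\|_2^2-\frac12\Big).$$
Hence $\|P_{s+1}f\|_2^2\le1-\e/2$. It follows that $\|P_u-\mu\|_{2\to4}\le\frac12$ for large $u$. Now write an arbitrary $f$ as $m+f_0$ with $\mu(f_0)=0$, and put $g=P_uf_0$. Since $\mu(g)=0$,
$$\|P_uf\|_4^4\le m^4+8m^2\|g\|_4^2+3\|g\|_4^4\le(m^2+\|f_0\|_2^2)^2=\|f\|_2^4 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}.1)]
Under $(HC)$, the probability in $(HM)$ is at most $\mu(\mathbf 1_{A_0}P_t\mathbf 1_{A_t})\le\mu(A_0)^{3/4}\mu(A_t)^{1/2}$.

Conversely, assume $(HM)$ and define $\delta\in(0,1)$ by $(1-\delta)(1+c)-\delta=1+c/2$. Let $f$ be continuous, $0\le f\le1$, with $m=\mu(f)>0$. The sets $A_s=\{P_{t-s}f\ge m^\delta/2\}$ are the sections of a closed set, and $\mu(A_s)\le2m^{1-\delta}$. Stop the $[0,1]$-valued continuous martingale $P_{t-s}f(X_s)$ when it goes below $m^\delta/2$. If $P_tf(x)\ge m^\delta$, this gives
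$$m^\delta\le m^\delta/2+\P_x(X_s\in A_s\text{ for all }s\le t).$$
Integrating in $x$ and using $(HM)$, we get $\mu(P_tf\ge m^\delta)\le Cm^{1+c/2}$. With $q=(1+c/2)/\delta$ we deduce $\|P_tf\|_q^q\le Cm^{1+c/2}$, that is, $\|P_tf\|_q\le C\mu(f)^\delta$. By approximation this holds for indicator functions. Writing $f=\int_0^\infty\mathbf 1_{f>u}\,du$ for $f\ge0$, we obtain $\|P_t\|_{p\to q}<+\infty$ for $1/\delta<p<q$, and Lemma \ref{lemhyp} applies.
\end{proof}

\section{Lyapunov conditions without symmetry.}\label{seclyap}

The properties $(HLh)$ and $(HTh)$ do not change if $h$ is replaced by a weight between $h$ and $2h$, so we may take $h$ smooth. We first build Lyapunov functions from hitting times, as in \cite{CG}, but starting from finiteness almost everywhere.

\begin{lemma}\label{lemW}
Let $B$ be a closed ball, and assume that $u(x)=\E_x\exp(\theta\int_0^{T_B}h(X_s)ds)$ is finite almost everywhere. Then $(HLh)$ holds, and $(HTh)$ holds for every bounded open $U\supset B$.
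\end{lemma}

\begin{proof}
Let $D_R=\{|x|<R\}\setminus B$, with exit time $\tau_R$ and Green operator $G_R$. By Kac's moment formula,
\begin{equation}\label{eqkac}
u_{R,k}(x):=\sum_{j\le k}\frac1{j!}\,\E_x\Big(\theta\int_0^{\tau_R}h(X_s)ds\Big)^j=\sum_{j\le k}\big((\theta G_Rh)^j1\big)(x).
\end{equation}
These functions are smooth in $D_R$, satisfy $Lu_{R,k+1}=-\theta hu_{R,k}$, and increase to $u$ as $R,k\to\infty$. They are positive supersolutions. So the weak Harnack inequality \cite[Theorem 8.18]{GT} bounds their integrals on a small ball of $B^c$ by a constant times the value of $u$ at any point of this ball. Thus $u\in\L^1_{loc}(B^c)$ and $Lu=-\theta hu$ in the sense of distributions. In particular $u$ has a smooth version $\tilde u\ge1$ on $B^c$.

Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $B$, and set $W=\chi+(1-\chi)\tilde u$. Then $LW+\theta hW$ has compact support in $U$, which gives $(HLh)$. By It\^o's formula, $\E_x\exp(\theta\int_0^{T_U}h(X_s)ds)\le W(x)$ for all $x$.
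\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}.2)]
For the first claim, apply the lemma to a ball containing $U$. If $h\to+\infty$, $(HLh)$ gives $LW\le-\frac\lambda2hW$ outside a ball, and It\^o's formula yields $(HTh)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}.3)]
Since $LW\le-\lambda W+K$, we have $P_tW\le e^{-\lambda t}W+K/\lambda$. Hence $\mu(W\wedge n)\le\mu\big((e^{-\lambda t}W+K/\lambda)\wedge n\big)$. Letting $t$ and then $n$ tend to infinity shows that $W\in\L^1(\mu)$.

Let $\tau$ and $C_0$ be the constants in \eqref{eqreg}. Let $A$ be a Borel set of measure $m>0$, and put
$$r=\frac{\ln(1/m)}{4C_0},\qquad t=\frac{10\,C_0}\lambda,\qquad S=T_{\{h\le r\}} .$$
Note that $t$ does not depend on $A$. We split the paths according to whether $S\le t$.

Since $LW\le(K-\lambda h)W$, the process $W(X_s)\exp\int_0^s(\lambda h(X_u)-K)du$ is a supermartingale. Hence $\P_x(S>t)\le W(x)e^{(K-\lambda r)t}=e^{Kt}W(x)m^{10/4}$. A probability is at most its own tenth root, so
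$$\P_x(S>t)\le e^{Kt/10}\,W(x)^{1/10}\,m^{1/4}.$$
On $\{S\le t\}$ we have $h(X_S)\le r$, and \eqref{eqreg} gives
$$P_{t+\tau-S}\mathbf 1_A(X_S)\le e^{C_0r}\,\|P_{t-S}\mathbf 1_A\|_2\le e^{C_0r}m^{1/2}=m^{1/4}.$$
By the strong Markov property, $P_{t+\tau}\mathbf 1_A\le C\,W^{1/10}\mu(A)^{1/4}$. If $\|f\|_5=1$, then $\mu(|f|>u)^{1/4}\le1\wedge u^{-5/4}$, which is integrable on $\R_+$. Therefore
\begin{equation}\label{eqpoint}
|P_{t+\tau}f(x)|\le C\,W(x)^{1/10}\,\|f\|_5 .
\end{equation}
As $W\in\L^1(\mu)$, $P_{t+\tau}$ maps $\L^5$ into $\L^{10}$, and Lemma \ref{lemhyp} gives $(HC)$. It also gives $\|P_s\|_{2\to5}<+\infty$ for large $s$. Then \eqref{eqpoint} shows that $\|p_{t+\tau+s}(x,\cdot)\|_2\le CW(x)^{1/10}$, so this kernel is square integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}.4)]
We use Nelson's argument for Feynman--Kac functionals. Let $\|P_t\|_{2\to4}=1$. Then $\|\phi\,P_tf\|_2\le\|\phi\|_4\|f\|_2$, so that $\E_\mu\prod_{k\le n}\phi_k(X_{s+kt})\le\prod_{k\le n}\|\phi_k\|_4$. By Jensen's inequality in $s\in[0,t]$, for any functions $g_0,\dots,g_n$ bounded below,
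\begin{equation}\label{eqnelson}
\E_\mu\exp\Big(\sum_{k=0}^n\int_{kt}^{(k+1)t}g_k(X_s)\,ds\Big)\le\prod_{k=0}^n\|e^{tg_k}\|_4 .
\end{equation}
Take a closed ball $B\subset U$, and $g=h-M\mathbf 1_B$ with $M$ so large that $\mu(g)<0$. For small $\theta>0$ we have $\varrho:=\|e^{\theta tg}\|_4<1$ and $\|e^{\theta th}\|_4<+\infty$. Before $T_B$ we have $g(X_s)=h(X_s)\ge1$. So \eqref{eqnelson} gives $\P_\mu(T_B\ge nt)\le\varrho^n$. With $g_0=\dots=g_{n-1}=\theta g$ and $g_n=\theta h$, it also gives
$$\E_\mu\Big[\exp\Big(\theta\int_0^{T_B}h(X_s)ds\Big)\,\mathbf 1_{nt\le T_B<(n+1)t}\Big]\le\varrho^n\,\|e^{\theta th}\|_4 .$$
Sum over $n$ and apply Lemma \ref{lemW}.
\end{proof}

\begin{remark}\label{remgen}
The proof of 3) uses only It\^o's formula, the strong Markov property, the invariance of $\mu$ and the almost everywhere positivity of $p_1$. It therefore applies to degenerate diffusions with a positive density, and to reflected ones if $W$ satisfies the Neumann condition. \hfill$\diamondsuit$
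\end{remark}

\section{The logarithmic Sobolev inequality.}\label{secls}

We now need regularizing weights. The point is that the coefficients only have to be controlled on balls of radius $e^{-Ch(x)}$.

\begin{proposition}\label{propreg}
Let $h$ be a locally Lipschitz weight and $p>\max(d,2)$. Assume that, for some $C_0$,
$$V\le C_0h\qquad\text{and}\qquad\int(|b|+|\nabla h|)^p\,e^{-C_0h}\,dx<+\infty .$$
Then $h$ is regularizing and tends to infinity.
\end{proposition}

\begin{proof}
The gradient of $\psi=e^{-C_0h/p}$ is in $\L^p(dx)$. By Morrey's inequality, $|\psi(x)-\psi(y)|\le M|x-y|^\alpha$, where $\alpha=1-d/p$. Fix $x$, and let $B=B(x,r)$ with $r=e^{-C_1h(x)}$. If $C_1$ is large, then $\psi\ge\psi(x)/2$ on $B$. So on $B$ we have $h\le Ch(x)$ and $V\le Ch(x)$, and moreover $\|b\|_{\L^p(B,dx)}\le e^{Ch(x)}$. Here $C$ depends neither on $x$ nor on $C_1$. We can thus fix $C_1$ such that $r^\alpha\|b\|_{\L^p(B,dx)}\le1$ for all $x$.

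We use the following local bound \cite{AS}. If $\partial_sv={\rm div}(A\nabla v)+\beta.\nabla v$ in $(-1,0]\times B(0,1)$, with $A$ bounded and uniformly elliptic, then $v(0,0)^2\le C\iint v^2$. The constant depends only on $d$, $p$, the bounds on $A$ and a bound on $\|\beta\|_{\L^p(dx)}$.

Writing $L$ in divergence form changes $b$ by a bounded field. The function $v(s,y)=P_{1+r^2s}f(x+ry)$ thus solves such an equation, with $\|\beta\|_{\L^p(dx)}\le C$. Hence
$$P_1f(x)^2\le Cr^{-d-2}\int_{1-r^2}^1\int_B(P_sf)^2\,dy\,ds\le Cr^{-d}\,e^{\sup_BV}\,\|f\|_2^2\le e^{Ch(x)}\|f\|_2^2 .$$
Finally $\mu(B(x,1))\ge\mu(B)\ge e^{-Ch(x)}$, and $\mu(B(x,1))\to0$ as $|x|\to+\infty$. So $h\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmls}]
1) The proposition applies to $h=1+V_+$, and Theorem \ref{thmmain} gives the first claims. In the symmetric case $|b|\le C(1+|\nabla V|)$, so $|\nabla V|\in\L^p(\mu)$ implies \eqref{eqSp}. Moreover $(HC)\Leftrightarrow(HLS4)$ by (F1). Under $(HLS4)$ the moment assumption is automatic, since by (F3)
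$$\mu(e^{V/2})^2=\Big(\int e^{-V/2}dx\Big)^2\le\mu(e^{a|x|^2})\int e^{-a|x|^2}dx<+\infty .$$

2) A lower bound on the curvature gives, without symmetry, constants $c_t$ such that \cite[Section 2.3]{Wa14}
$$P_tf(x)^2\le P_t(f^2)(y)\,e^{c_t|x-y|^2},\qquad P_t(f^2\ln f^2)-P_t(f^2)\ln P_t(f^2)\le c_t\,P_t(|\nabla f|^2).$$
Integrating the first inequality over $y\in B(0,1)$ with respect to $\mu$ shows that $1+|x|^2$ is regularizing. So $(HLS1)\Leftrightarrow(HLS2)\Rightarrow(HC)$. Integrating the second one gives $\Ent_\mu(f^2)\le\Ent_\mu(P_t(f^2))+C\mathcal E(f)$. By (F2), $(HC)$ then implies $(HLS4)$; this step is known, see \cite{HKMR}. Finally $(HLS4)\Rightarrow(HLS2)$ by (F1), (F3) and Theorem \ref{thmmain}.4).

3) The proposition applies to $h=1+|x|^2$. Conclude by Theorem \ref{thmmain}, (F1) and (F3).
\end{proof}

\begin{example}\label{exkin}
Consider on $\R^d\times\R^d$ the kinetic operator
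$$L=y.\nabla_x-(\nabla\Psi(x)+y).\nabla_y+\Delta_y,$$
with invariant measure $\mu\propto e^{-h}$, where $h=1+\Psi(x)+|y|^2/2$. Assume that $\Psi\ge0$ is smooth, and that
$$x.\nabla\Psi\ge c\,(\Psi+|x|^2)-C,\qquad|\nabla\Psi|\le Ce^{C\Psi}.$$
Then $(HC)$ holds, although $(HLS4)$ fails for functions of $x$ alone.

Indeed, $\Psi\ge c|x|^2-C$. So for small $\e$ the classical Lyapunov function $W=Ce^{(h+\e x.y)/2}$ is at least $1$, and
$$2\,LW/W=d-(\tfrac12-\e)|y|^2-\e\,x.\nabla\Psi+\tfrac{\e^2}2|x|^2\le C-c\,h .$$
This gives $(HLh)$. Next fix $z=(x,y)$ and $r=e^{-C_1h(z)}$ with $C_1$ large, and let
$$Q=\{(s,x',y'):\ 1-r^2<s\le1,\ |x'-x-(1-s)y|<r^3,\ |y'-y|<r\}.$$
Since $|\nabla h|\le e^{Ch}$, we have $h\le Ch(z)$ and $r|\nabla\Psi(x')+y'|\le1$ on $Q$. After rescaling, the local $\L^2$--$\L^\infty$ bound for kinetic Fokker--Planck equations with bounded drift \cite{GIMV} gives $P_1f(z)^2\le Cr^{-4d-2}\int_Q(P_sf)^2\le e^{Ch(z)}\|f\|_2^2$. So $h$ is regularizing. By Girsanov's theorem $p_1>0$ almost everywhere, and Remark \ref{remgen} applies.

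Neither convexity nor a bound on ${\rm Hess}\,\Psi$ is needed. Hypercontractivity is proved for Lipschitz drifts in \cite{Wa17,HKMR}; see also \cite{LL} for a different approach, and \cite{CGMZ} for entropy decay with unbounded Hessians. \hfill$\diamondsuit$
\end{example}

\section{Sharpness of the assumptions.}\label{secex}

In this section $L=\Delta-\nabla V.\nabla$, and the potentials are written up to their normalizing constant. For $W=e^{|x|^2/4}$ we have
\begin{equation}\label{eqW}
LW/W=d/2+|x|^2/4-x.\nabla V/2 .
\end{equation}
Suppose that the first marginal of $\mu$ has density $me^{-x_1^2/2}$ on $[s,s+\frac12]$, where $m$ is a constant and $s\ge1$. Apply \eqref{eqFK} to $f=e^{x_1^2/4}\chi(x_1-s)$, for a fixed non zero $\chi\in C_c^\infty(0,\frac12)$. Since $\mathcal E(f)\le Cs^2\mu(f^2)$, we find that
\begin{equation}\label{eqtest}
(HLS4)\quad\Longrightarrow\quad\ln(1/m)\le Cs^2,
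\end{equation}
with $C$ independent of $s$ and $m$.

\begin{proof}[Proof of Theorem \ref{thmsharp}.1)]
Let $g\ge1$ be smooth, even, non decreasing on $\R_+$, and equal to $e^{n^3}$ on $[n,n+\frac12]$ for each $n\ge1$. For $x=(x_1,x')$, put
$$V(x)=\tfrac12\big(x_1^2+g(x_1)|x'|^2\big).$$
Then $x.\nabla V\ge2V\ge|x|^2$. So $|\nabla V|\ge|x|$, and $\mu(e^{aV})<+\infty$ for $a<1$. By \eqref{eqW}, $LW/W\le(d-V)/2$, which gives $(HLS1')$. The first marginal is proportional to $g^{-(d-1)/2}e^{-x_1^2/2}$, so \eqref{eqtest} fails for $s=n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}.2)]
We surround tiny balls by walls. For $n\ge2$ let
$$z_n=(3n,0,\dots,0),\qquad\e_n=e^{-n^3},\qquad\delta_n=n^2\e_n^2,\qquad B_n=B(z_n,5\e_n).$$
Fix a smooth $\eta:\R^d\to[0,1]$ with $\eta(y)=1$ if $|y|\le1$ or $|y|\ge4$, and $\eta(y)=0$ if $2\le|y|\le3$. Set
$$w(x)=\delta_n+(1-\delta_n)\,\eta\big((x-z_n)/\e_n\big)^d\quad\text{on }B_n,$$
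and $w=1$ elsewhere. Take $V=|x|^2/2-\ln w$, so that $\mu\propto w\gamma$, where $\gamma$ is the standard Gaussian measure. On $B_n$ the density of $\gamma$ is comparable to $\gamma_n=e^{-9n^2/2}$.

Since $w\ge\eta^d$, we have $|\nabla\ln w|^dw\le C\e_n^{-d}$ on $B_n$. Hence $\mu(|\nabla V|^d)\le C+C\sum_n\gamma_n<+\infty$.

Let $f$ equal $1$ on $B(z_n,2\e_n)$ and vanish outside $B(z_n,3\e_n)$, with $|\nabla f|\le C/\e_n$. Then $\mathcal E(f)\le C\delta_n\e_n^{-2}\mu(f^2)=Cn^2\mu(f^2)$, while $\ln(1/\mu(B_n))\ge n^3-C$. So \eqref{eqFK} fails.

To prove $(HLS1')$, we first show that, for $h=1+V_+$,
\begin{equation}\label{eqhardy}
\mu(hf^2)\le C\big(\mathcal E(f)+\mu(f^2)\big).
\end{equation}
We have $w=1$ on the annulus $A_n=\{4\e_n<|x-z_n|<5\e_n\}$, which is connected because $d\ge2$. Apply a rescaled extension operator to $f$ minus its mean on $A_n$. This extends $f|_{A_n}$ to a function $\tilde f$ on $B_n$ with
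$$\int_{B_n}|\nabla\tilde f|^2dx\le C\int_{A_n}|\nabla f|^2dx,\qquad\int_{B_n}\tilde f^2dx\le C\int_{A_n}(f^2+|\nabla f|^2)\,dx .$$
Put $\tilde f=f$ outside the balls $B_n$. Integration by parts gives $\gamma(|x|^2\tilde f^2)\le4\gamma(|\nabla\tilde f|^2)+2d\,\gamma(\tilde f^2)$. So the integral of $(1+|x|^2)f^2d\mu$ over the complement of $\bigcup_nB(z_n,4\e_n)$ is bounded by the right hand side of \eqref{eqhardy}. On $B_n$ we have $hw\le Cn^2$, because $w\ln(1/w)\le1$. By the Poincar\'e inequality in a ball,
$$\int_{B_n}hf^2d\mu\le Cn^2\gamma_n\int_{B_n}f^2dx\le Cn^2\gamma_n\int_{A_n}f^2dx+Cn^2\e_n^2\gamma_n\int_{B_n}|\nabla f|^2dx .$$
Since $n^2\e_n^2\le w$ on $B_n$, summing over $n$ proves \eqref{eqhardy}.

Replace $h$ by a comparable smooth weight. As $h\to+\infty$, \eqref{eqhardy} gives a closed ball $B$ and $M>0$ such that $\mu(hf^2)\le M\mathcal E(f)$ for all $f$ vanishing on $B$. In the notation of \eqref{eqkac}, $\mathcal E(G_R(hf))=\mu(hf\,G_R(hf))$. So the operator $G_Rh$ has norm at most $M$ on $\L^2(h\mu)$. Since $\mu(h)<+\infty$, the functions $u_{R,k}$ are bounded in $\L^2(h\mu)$ when $\theta<1/M$. Lemma \ref{lemW} concludes the proof.
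\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}.3)]
Examples with an unbounded curvature are known \cite{CG06,CGW}; the point here is that $\kappa$ is arbitrary. Let $\zeta\ge0$ be smooth, non zero, supported in $[1,2]$, with $|\zeta'|\le1$. With $r_n=4^n$, put
$$V(x)=|x|^2/2+\phi(|x_1|),\qquad\phi(0)=0,\qquad\phi'(s)=\sum_{n\ge1}\kappa(r_n)\,r_n\,\zeta(s/r_n).$$
Then ${\rm Hess}\,V\ge-\kappa(|x|)$. Moreover $x.\nabla V\ge|x|^2$, so \eqref{eqW} gives $(HLS1)$. On $[2r_n,4r_n]$ the function $\phi$ is constant and at least $c\,\kappa(r_n)r_n^2$. Hence \eqref{eqtest} fails for $s=2r_n$ and $n$ large.
\end{proof}

\section{The role of the dimension.}\label{secdim}

\subsection{The plane.}
We adapt the localization of the spectral embedding which Lee, Oveis Gharan and Trevisan \cite{LOT} devised for graphs, and combine it with \eqref{eqFK}. Planarity enters through the following result of J{\o}rgensen and Lang \cite[Theorem 2 and Proposition 1]{JL}, which builds on work of Fujiwara and Papasoglu.

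\emph{There is a universal constant $c_0$ with the following property. For every $s>0$, every geodesic metric space admitting a continuous injection into $\R^2$ is covered by three families of sets of diameter at most $c_0s$, such that distinct sets of the same family are at distance at least $s$.}

\begin{proof}[Proof of Theorem \ref{thmdim}.1)]
Assume $(HLS4)$. Let $f_1,\dots,f_k\in C_c^\infty$ be orthonormal in $\L^2(\mu)$, with $\mathcal E(f_i)\le\Lambda$. Since $C_c^\infty$ is a core, it is enough to prove that $\ln(k/9)\le C(1+\Lambda)$, with $C$ depending only on $C_{LS}$ and $\sigma$. Put
$$F=(1,f_1,\dots,f_k),\qquad R=|F|,\qquad G=F/R,\qquad\omega^2=|\nabla G|^2+R^{-2}.$$
Then $\mu(R^2)=k+1$ and $|\nabla F|^2=|\nabla R|^2+R^2|\nabla G|^2$. Moreover $\mu(\langle F,\xi\rangle^2)\le2$ for every unit vector $\xi\in\R^{k+1}$.

The Riemannian metric $\omega^2|dx|^2$ is Euclidean outside a compact set. So its distance $d_\omega$ is geodesic, and $G$ is $1$-Lipschitz for $d_\omega$. Apply the covering theorem with $s=1/(2c_0+2)$. To each set $S$ of the covering, associate
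$$\theta_S=\big(1-2d_\omega(\cdot,S)/s\big)_+,\qquad O_S=\{\theta_S>0\},\qquad w_S=\mu(R^2\theta_S^2).$$
One of the three families satisfies $w:=\sum_Sw_S\ge k/3$, and we keep only this family. Its sets $O_S$ are open, disjoint, and of diameter at most $\frac12$.

If $\xi$ is the value of $G$ at a point of $O_S$, then $\langle G,\xi\rangle=1-\frac12|G-\xi|^2\ge\frac78$ on $O_S$. Hence $w_S\le(\frac87)^2\mu(\langle F,\xi\rangle^2)\le3$. Since the $O_S$ are disjoint, Jensen's inequality gives
$$\sum_Sw_S\ln\frac1{\mu(O_S)}\ge\sum_Sw_S\ln\frac{w_S}{3\mu(O_S)}\ge w\ln\frac w3 .$$
On the other hand $|\nabla\theta_S|\le(2\omega/s)\mathbf 1_{O_S}$ almost everywhere, so
$$\sum_S|\nabla(R\theta_S)|^2\le2|\nabla R|^2+8s^{-2}R^2\omega^2\le8s^{-2}\big(|\nabla F|^2+1\big).$$
Apply \eqref{eqFK} to each $R\theta_S$ and sum. We get $w\ln(w/3)\le C(k\Lambda+1)$, whence $\ln(k/9)\le C(1+\Lambda)$.

Consequently $\mu(e^{h_t})=e\sum_ke^{-t\lambda_k}<+\infty$ for large $t$. By (F1) and Theorem \ref{thmmain}, $(HTh_t)$ and $(HLh_t)$ hold. Conversely, every $h_t$ is a regularizing weight, so each of these properties implies $(HC)$, hence $(HLS4)$.
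\end{proof}

\subsection{Dimension three and more.}
The discrete cube $\{\pm1\}^N$ has a bounded logarithmic Sobolev constant and $N$ bounded eigenvalues. We insert such cubes in $\R^3$, in the spirit of Colin de Verdi\`ere's approximation of graphs by manifolds \cite{CdV}.

Write $D_\rho(f)=\int|\nabla f|^2d\rho$. If $\rho=\sum q_i\rho_i$ is a mixture of probability measures, then $\rho(f^2)\ge q_i\rho_i(f^2)$ for each $i$, and the usual decomposition of the entropy gives
\begin{equation}\label{eqmix}
\Ent_\rho(f^2)\le\sum_iq_i\Big(\Ent_{\rho_i}(f^2)+\ln(1/q_i)\,\rho_i(f^2)\Big).
\end{equation}

\begin{lemma}\label{lemblock}
There is a universal $C$ with the following property. For all $N\ge1$ and $\e>0$, there are a probability measure $\rho$ with a smooth density supported in the unit ball $B$ of $\R^3$, and an $N$-dimensional space $E\subset C_c^\infty(B)$, such that
\begin{itemize}
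\item[(i)] $\Ent_\rho(f^2)\le CD_\rho(f)$ and $\rho(f^2)\le CD_\rho(f)+C\int_Bf^2dx$ for all smooth $f$;
\item[(ii)] $D_\rho(f)\le C\rho(f^2)$ and $\int|\nabla f|^2dx\le\e\,\rho(f^2)$ for $f\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{A singular measure.} Take the graph of the cube $\{\pm1\}^N$, and add a vertex $o$ joined to all the others. Place the vertices on the curve $(t,t^2,t^3)$, $t\ge0$, with $o$ at the origin. No four of them are coplanar, so the straight edges do not cross. Dilate this picture by a small factor $\ell>0$.

Let $\pi$ be the uniform probability on the vertices of the cube. For an edge $e$, let $|e|$ be its length, $\rho_e$ the uniform probability on $e$, and $q_e=2^{-N}|e|^2$. Let $\nu$ be the law of $SZ$, where $S$ and $Z$ are independent and uniform on $[0,1]$ and on the ball of center $(-\frac14,0,0)$ and radius $\frac18$. For small $\ell$ we have $q=\sum q_e\le\frac14$, and we put
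$$\rho^0=\tfrac12\pi+(\tfrac12-q)\nu+\sum_eq_e\rho_e .$$

\emph{Its logarithmic Sobolev inequality.} Let $f(0)=0$ and $D=D_{\rho^0}(f)$, and denote by $\delta_ef$ the increment of $f$ along $e$. By the Cauchy--Schwarz inequality $(\delta_ef)^2\le|e|^2D_{\rho_e}(f)$, so $2^{-N}\sum_e(\delta_ef)^2\le D$. We bound the three kinds of terms in \eqref{eqmix}.
\begin{itemize}
\item Gross' inequality on the cube bounds $\Ent_\pi(f^2)$ by $2^{-N}\sum(\delta_ef)^2$, summed over the edges of the cube. The same sum over the edges at $o$ equals $\pi(f^2)$. So $\Ent_\pi(f^2)+\pi(f^2)\le D$.
\item The measure $\nu$ is a Lipschitz image of the uniform measure on a fixed convex body, so $\Ent_\nu(f^2)\le CD_\nu(f)$. Also $f(SZ)^2\le\int_0^1|\nabla f(sZ)|^2ds$, so $\nu(f^2)\le D_\nu(f)$.
\item On an edge, $\Ent_{\rho_e}(f^2)\le|e|^2D_{\rho_e}(f)$. The oscillation of $f$ on an edge is at most $(2^ND)^{1/2}$, so $f^2\le2^{N+2}D$ on the whole graph. We take $\ell$ so small that $2^{N+2}\sum_eq_e(1+\ln(1/q_e))\le1$.
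\end{itemize}
Together these give $\Ent_{\rho^0}(f^2)+\rho^0(f^2)\le CD$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent((f+a)^2)\le\Ent(f^2)+2\int f^2$ for any constant $a$. Hence $\Ent_{\rho^0}(f^2)\le CD_{\rho^0}(f)$ for all smooth $f$, with a universal $C$.

\emph{Test functions.} Fix a smooth $\vartheta$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Let $f_i$ be equal to $v_i$ at the vertex $v$ of the cube and to $0$ at $o$, and interpolate along each edge with the profile $\vartheta$. Extend $f_i$ to a function of $C_c^\infty(\{x_1>0\})$ which is constant near each vertex and, near each edge, constant in the normal directions. We do this for $\ell=1$ and then dilate. Let $E$ be the span of the $f_i$. For $f=\sum\xi_if_i$ we have $2^{-N}\sum_e(\delta_ef)^2=3|\xi|^2$, and $f$ vanishes near the support of $\nu$. Therefore
$$\rho^0(f^2)\ge\tfrac12|\xi|^2,\qquad D_{\rho^0}(f)=3|\xi|^2\int_0^1\vartheta'^2,\qquad\int|\nabla f|^2dx\le C_N\,\ell\,|\xi|^2 .$$
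The last bound is scaling in dimension three. We fix $\ell$ small enough that also $4C_N\ell\le\e$ and $E\subset C_c^\infty(B)$.

\emph{Smoothing.} Let $Y$ have density proportional to $e^{-1/(1-|y|^2)}$ on $B$. This law is uniformly log-concave, so it satisfies a logarithmic Sobolev inequality. Let $\rho$ be the convolution of $\rho^0$ with the law of $\eta Y$. Since $E$ is finite dimensional, (ii) holds for small $\eta>0$. By tensorization $\rho$ satisfies the first inequality of (i), and hence a Poincar\'e inequality with a universal constant. Finally $\rho\ge u/8$, where $u$ is the law of $SZ+\eta Y$ conditioned on $S\ge\frac12$. This law has a density bounded by a universal constant. Hence
$$\rho(f^2)=\Var_\rho(f)+\rho(f)^2\le\Var_\rho(f)+2u\big((f-\rho(f))^2\big)+2u(f^2)\le CD_\rho(f)+C\int_Bf^2dx .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdim}.2)]
By taking a product with a Gaussian measure, we may assume $d=3$. For $n\ge1$ put $q_n=e^{-9n^2}$ and $z_n=(3n,0,0)$. Apply the lemma with $N=N_n$ and $\e=q_n$, and let $\rho_n$, $E_n$ be the images of $\rho$, $E$ under $y\mapsto z_n+y/n$. With $\gamma$ the standard Gaussian measure, let
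$$\mu=q_0\gamma+\sum_{n\ge1}q_n\rho_n,\qquad q_0=1-\sum_{n\ge1}q_n .$$
This measure has a smooth positive density. By (i) and scaling,
$$\Ent_{\rho_n}(f^2)+n^2\rho_n(f^2)\le CD_{\rho_n}(f)+Cn^5\int_{B(z_n,1)}f^2dx .$$
The balls $B(z_n,1)$ are disjoint, and on the $n$-th one the density of $\gamma$ is at least $ce^{-8n^2}\ge c\,n^5q_n$. So \eqref{eqmix} and the Gaussian logarithmic Sobolev inequality give $\Ent_\mu(f^2)\le CD_\mu(f)+C\mu(f^2)$. By (F1) and Lemma \ref{lemhyp}, $(HLS4)$ holds.

For $f\in E_n$, (ii) gives
$$D_\mu(f)\le q_nD_{\rho_n}(f)+\int|\nabla f|^2dx\le Cn^2q_n\,\rho_n(f^2)\le Cn^2\mu(f^2).$$
Hence $\lambda_{N_n}\le Cn^2$. If $N_n\ge e^{n^3}$, then $\sum_ke^{-t\lambda_k}\ge\sup_nN_ne^{-Ctn^2}=+\infty$ for all $t$. So no $P_t$ is Hilbert--Schmidt, and the last assertion follows from parts 2) and 3) of Theorem \ref{thmmain}.
\end{proof}

\end{document}
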